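\documentclass[a4paper,12pt]{amsart}

\usepackage{amsfonts,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{subsct}[teo]{}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\I}{\mathcal I}
\newcommand{\g}{\mathfrak g}
\newcommand{\w}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\wt}{\widetilde}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\osc}{\mathrm{osc}}
\renewcommand{\:}{\colon}

\begin{document}

\title[The Poincar\'e problem in arbitrary codimension]
{The Poincar\'e problem in arbitrary codimension for foliations of reduced type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
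A foliation on a projective manifold is of reduced type if it is given locally by flat holomorphic maps with reduced fibers. Every nonsingular foliation is of this type. We give an algorithm that decides whether a foliation of reduced type over $\Qb$, of any rank and any codimension, is algebraically integrable. Besides the foliation, the algorithm uses the local maps at its singular points and the N\'eron--Severi group of the manifold. Nothing is assumed about the degree, the genus or the moduli of the leaves.
\end{abstract}

\maketitle

\section{Introduction}

Poincar\'e \cite{Po} asked how one can recognize that all the solutions of an algebraic differential equation are algebraic, and observed that it is enough to bound their degree. Most of the bounds found since require some knowledge of the solutions. In the plane, Cerveau and Lins Neto \cite{CL} treated nodal invariant curves, Carnicer \cite{Ca} those avoiding the dicritical points, and Pereira and Svaldi \cite{PS} nonisotrivial pencils of a given genus. In higher dimension, following Soares \cite{So} and Esteves and Kleiman \cite{EK}, Cruz and Esteves \cite{CE} bounded the regularity of an arithmetically Cohen--Macaulay subscheme invariant under a Pfaff field of any rank, in terms of the degree of the field and the regularity of the singular locus of the subscheme. On the other hand, Lins Neto \cite{LN} showed that the degree of a plane foliation and the analytic types of its singularities do not bound the degree of a first integral.

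Very recently, Huang, Liu and Zhang \cite{HLZ} answered Poincar\'e's question on surfaces: they decide whether a foliation over $\Qb$ has a rational first integral. Their proof depends on the space of leaves being a curve. They show, by the Hodge index theorem and the Riemann--Hurwitz formula, that this curve is a Euclidean orbifold when the degree is large. In codimension $q>1$ the space of leaves is an unknown variety of dimension $q$, and there is no such list to appeal to. There, we know of decision procedures only for special equations, notably the linear ones \cite{Si}.

In this article we treat every rank and codimension. We say that a foliation $\F$ of codimension $q$ on a projective manifold $X$ is of \emph{reduced type} if, near each point, it is defined by a flat holomorphic map to $\C^q$ with reduced fibers. This is no condition at the nonsingular points of $\F$. Our main result, Theorem~\ref{main}, states that \emph{there is an algorithm which, given $X$ and $\F$ over $\Qb$, the local maps and generators of $\NS(X)_\Q$, decides whether $\F$ is algebraically integrable.} If so, it produces the first integrals, whence the degree and the regularity of the general leaf. For nonsingular foliations the local maps need not be given, and if $h^{2,0}(X)=0$ neither need $\NS(X)$; see Corollary~\ref{regular}.

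The hypothesis on the singularities is a real restriction. We do not solve the problem for arbitrary singularities, and our theorem does not contain that of \cite{HLZ}. However, by semistable reduction \cite{AK}, \cite{ALT}, every algebraically integrable foliation becomes of reduced type after a generically finite pullback. We do not know how to find such a pullback from the foliation alone.

Here is the method. If $\F$ is integrable, its leaves are parametrized by a K\"ahler orbifold $B$. We solve two twisted K\"ahler--Einstein equations on $B$. Although $B$ is unknown, the estimates can be carried out on known linear sections of $X$. They give an invariant transverse K\"ahler metric with computable bounds, provided we first restrict to a minimal algebraic union of leaves. The commutator argument of Zassenhaus and Gromov then shows that the holonomy near the identity is nilpotent of computable class. The failure of either conclusion can be detected in finite time. So it remains to study foliations for which both hold. For these, Hodge theory with local coefficients and Galois conjugation force the irreducible components of the leaves to be algebraic. What is left is a closure problem of Poncelet type, which is decidable.

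Section 2 collects the facts we need on foliations of reduced type. In Section 3 we construct the metric, and in Section 4 we bound the commutators. Section 5 deals with nilpotent holonomy. In Section 6 we assemble the algorithm.

\section{Foliations of reduced type}

\begin{subsct}\label{atlas}\normalfont (\textit{Atlases})
Let $Z$ be a connected, reduced, complex projective scheme of pure dimension $s+p$, where $s>0$. An \emph{atlas} on $Z$ is a finite open covering $(U_i)$ with holomorphic maps $\vp_i\:U_i\to T_i$ onto balls of $\C^p$, called \emph{charts}, such that:
\begin{enumerate}
\item each $\vp_i$ is open with connected fibers, and the points where $Z$ is smooth and $\vp_i$ is a submersion are dense in each fiber;
\item near each $x\in U_i\cap U_j$ we have $\vp_j=\gamma\circ\vp_i$ for a germ of biholomorphism $\gamma$, called a \emph{transition}.
\end{enumerate}
The transitions generate a pseudogroup $\Gamma$ on $T:=\coprod T_i$. The \emph{leaves} are the classes of the equivalence relation generated by the fibers of the charts. Thus a leaf may be singular and reducible. Leaves correspond to orbits of $\Gamma$, and the germs in $\Gamma$ are the holonomy maps along paths in leaves. We call an object on $T$ \emph{invariant} if $\Gamma$ preserves it. Invariant forms pull back to any resolution of a component of $Z$, and we use the same letter for the pullback.

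Restricting the charts over finitely many small balls and rescaling, we may and will assume the following. Each $\vp_i$ has a section along which it is a submersion, and $T_i$ has radius $4$. Moreover, denoting by $T(a)$ the union of the concentric balls of radius $a$, the preimages of $T(1)$ cover $Z$.
\end{subsct}

\begin{lema}\label{conn}
Let $\vp\:(Z,x)\to(\C^p,0)$ be a holomorphic map on a normal germ of dimension $s+p$. Assume that the smooth points of $Z$ at which $\vp$ is a submersion are dense in each fiber. Then $\vp$ is open, and $x$ has arbitrarily small neighborhoods that map onto balls with connected fibers.
\end{lema}

\begin{proof}
Choose functions $z=(z',z_s)$ such that $\pi:=(\vp,z)$ is finite at $x$. Then $\pi$, and hence $\vp$, is open. The branch locus $\Delta$ of $\pi$ does not contain $0\times\C^s$, so we may assume it does not contain the $z_s$-axis. Take a connected neighborhood $U$ of $x$ that is finite over a product of balls $P\times P'\times D$, with $D$ a disk and $\Delta$ away from $P\times P'\times\partial D$.

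Since $U$ is normal, $U-\pi^{-1}(\Delta)$ is connected. By the Zariski--van Kampen theorem, the fundamental group of the complement of $\Delta$ is generated by loops in a general disk $\{(t,z')\}\times D$. So the preimage of a general disk is connected. As $\pi$ is open and proper, so is the preimage of every such disk, by passing to the limit. Each connected component of $\vp^{-1}(t)\cap U$ maps onto $P'\times D$, and so meets this preimage.
\end{proof}

\begin{subsct}\normalfont (\textit{Reduced type})
From now on, $X$ is a connected projective manifold of dimension $n=s+q$, with $s,q>0$, and $\F$ is a foliation on $X$ of codimension $q$, with saturated conormal sheaf $\N\subset\Omega^1_X$. Both are defined over $\Qb$. We say that $\F$ is \emph{integrable} if it has $q$ algebraically independent rational first integrals.

We assume that $\F$ is of \emph{reduced type}: locally, $\N$ is generated by the differentials of the components of a flat holomorphic map to $\C^q$ with reduced fibers. By Lemma~\ref{conn} we may take the fibers connected. Then any two such maps locally factor through each other, and finitely many of them form an atlas on $X$.
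\end{subsct}

\begin{prop}\label{fib}
Let $Z$ be a normal projective variety with an atlas. Assume that $Z$ is generically covered by an algebraic family of irreducible $s$-dimensional subvarieties tangent to the leaves. Then the leaves are the fibers of a morphism $f\:Z\to B$ onto a normal projective variety. The group $G_t$ of germs in $\Gamma$ fixing $t\in T$ is finite, and $B$ is an orbifold with local models $(T,t)/G_t$. If $L$ is the leaf of $t$, then the general leaf has degree $|G_t|\deg L$.
\end{prop}

\begin{proof}
On a resolution of $Z$, the fibers of the charts are connected, and almost all are smooth by Sard's theorem. So almost all fibers of each chart are irreducible, and hence almost all members of the family are leaves. Let $B$ be the normalization of the closure of the family in the Chow variety. As the charts are open, the support of a limit of leaves is a union of leaves. Being connected and $s$-dimensional, it is a single leaf. So the universal family is finite and birational over $Z$, whence isomorphic to $Z$. This gives $f$.

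The induced map $T\to B$ has discrete fibers, so $G_t$ is finite. The germ $(T,t)\to(T,t)/G_t$ can be continued along $L$ to a single-valued map on a neighborhood of $L$. This map is constant on the nearby fibers of $f$, as they are connected. Thus $(T,t)/G_t\to B$ is injective, and so an open embedding. Finally, a general nearby leaf has $|G_t|$ sheets along each component of $L$.
\end{proof}

\begin{subsct}\normalfont (\textit{Strata})
A \emph{stratum} is a nonempty connected closed subscheme $Z\subseteq X$ such that each $Z\cap U_i$ is the preimage of a submanifold of $T_i$. It is reduced, of pure dimension $s+p$ for some $p\ge0$, and inherits an atlas. It may be singular and reducible. The strata with $p=0$ are the compact leaves.

When a stratum is under discussion, $T$ and $\Gamma$ refer to its atlas. We call it \emph{minimal} if $T$ has no invariant analytic subset other than $\emptyset$ and $T$.
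\end{subsct}

\begin{lema}\label{strata}
One can decide whether a subscheme of $X$ over $\Qb$ is a stratum. There is a minimal stratum defined over $\Qb$.
\end{lema}

\begin{proof}
Let $Z$ be connected and reduced, with no component in the singular locus of $\F$, and let $\I$ be its ideal. We claim that $Z$ is a stratum if and only if $d$ identifies $\I/\I^2$ with a subbundle of $\N|_Z\subset\Omega^1_X|_Z$.

The condition is clearly necessary. Assume it holds. Then $Z$ is smooth and tangent to $\F$ at the nonsingular points of $\F$, and is a local complete intersection. Let $\vp$ be a chart at $x\in Z$, and $Z'$ an irreducible component of the germ $(Z,x)$. The fibers of $\vp|_{Z'}$ have dimension $s$. So the one through $x$ contains nonsingular points of $\F$, near which $Z=\vp^{-1}(S')$ for a smooth $p$-dimensional germ $S'$ at $\vp(x)$. Hence $Z'\subseteq\vp^{-1}(S')$.

Suppose two components with distinct germs $S'$ met in codimension one. Their intersection would have $s$-dimensional fibers, so it would contain a nonsingular point of $\F$, where $Z$ is smooth. Since $(Z,x)$ is connected in codimension one, all the $S'$ therefore agree. The equations of $S'$ pull back to elements of $\I$ whose differentials are independent in the fiber of $\N$ at $x$. So they generate $\I$, proving the claim.

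Now take a connected, nonempty, closed analytic union of leaves of least dimension. The corresponding subset of $T$ is smooth, since its singular locus is invariant. So we have a stratum. By the claim, being a stratum is a constructible condition over $\Qb$. Thus there is one of the same dimension over $\Qb$, and it is minimal.
\end{proof}

\begin{subsct}\label{slices}\normalfont (\textit{Slices})
Let $H$ be $q+1$ times a very ample divisor. A \emph{slice} is a smooth complete intersection $Y$ of $s$ members of $|H|$ that meets the fibers of the charts in discrete sets. Containing a given irreducible germ of positive dimension imposes more than $q$ conditions on $|H|$, whereas the fibers of a chart depend on $q$ parameters. So the slices form a dense open set, in the usual topology, among all such intersections. Hence we may assume that the section of each chart $\vp_i$ of $X$ lies in a slice $Y_i$ defined over $\Qb$.
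\end{subsct}

\begin{prop}\label{alpha}
Let $A\subseteq\NS(X)_\Q$ be the subspace of classes lying in the image of $H^1(\N)\to H^1(\Omega^1_X)$. Assume $\F$ is integrable, and let $f\:X\to B$ be its fibration. Then $A=f^*\NS(B)_\Q$. There is a unique $\alpha\in A$ such that
\begin{equation}\label{eqalpha}
(\alpha-H)\cdot a^{q-1}\cdot H^s=0\quad\text{for every }a\in A,
\end{equation}
and $\alpha$ is the pullback of an ample class.
\end{prop}

\begin{proof}
Clearly $f^*\NS(B)_\Q\subseteq A$. Any product of $q+1$ elements of $A$ is zero, since $\bigwedge^{q+1}\N=0$. Let $E\subseteq B$ be a general intersection of $q-1$ very ample divisors of a given class, and $\beta$ the pullback of this class. Let $a\in A$. On the manifold $f^{-1}(E)$, the classes $a^2$, $a\beta$ and $\beta^2$ have zero product with $H^{s-1}$. By the Hodge index theorem, $a-c\beta$ vanishes on $f^{-1}(E)$ for some $c\in\Q$. So it comes from $H^2_c(U,\Q)$, where $V:=B-E$ and $U:=f^{-1}(V)$.

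If $q=1$ then $U$ is empty. Otherwise, $V$ is a union of $q-1$ affine open sets. So constructible sheaves on $V$ have no cohomology above degree $2q-2$, and none above degree $2q-3$ if supported on a proper subvariety. Integration $R^{2s}f_*\Q\to\Q$ is surjective, and generically bijective. Thus the Leray spectral sequence gives
$$
H^{2n-2}(U,\Q)=H^{2q-2}(V,R^{2s}f_*\Q)=H^{2q-2}(V,\Q).
$$
By duality, $f^*\:H^2_c(V,\Q)\to H^2_c(U,\Q)$ is a map between spaces of the same dimension. It is injective, because $b\mapsto f_*(f^*b\cdot H^s)$ is multiplication by the degree $D$ of the general leaf. Hence $a=f^*b$ for some $b$, and $b=f_*(a\cdot H^s)/D$ is algebraic.

A slice $Y$ is finite over $B$. So the norm of $H|_Y$ is ample, and its pullback divided by $D$ satisfies \eqref{eqalpha}. Uniqueness follows from the Hodge index theorem on $B$.
\end{proof}

\section{Invariant metrics}

\begin{subsct}\label{comp}\normalfont (\textit{Computable bounds})
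We assume given divisors generating $\NS(X)_\Q$ and a \emph{computable atlas} for $\F$. The latter means that the domains of the charts and transitions are given as enumerated unions of coordinate balls, on which these maps can be evaluated to any precision. The slices $Y_i$ are found by search, since discreteness of fibers is verified by finitely many strict inequalities on small spheres. Each stratum over $\Qb$ inherits a computable atlas.

We compute $A$ by linear algebra. If \eqref{eqalpha} does not have a unique solution $\alpha$, or if $\alpha$ is not ample on every $Y_i$, then $\F$ is not integrable. (Ampleness is decidable by the effective Matsusaka theorem \cite{Su}.) So assume that $\alpha$ exists and is ample on the $Y_i$.

Fix a stratum $Z$ over $\Qb$ with $p>0$. The letter $C$ denotes constants that are computable from these data, without knowing whether $\F$ is integrable. A \emph{system of bounds} for a K\"ahler form on $T$ is a computable assignment, to each $T(a)$ with rational $a<4$, of a positive lower bound for the form and an upper bound for its derivatives of each order.

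We will use the following standard principle. Suppose that a compact metric space has computable finite $\varepsilon$-nets, and that a subset is defined by an enumerated list of computable closed inequalities. If the subset is empty, then a finite computation shows it. This applies to forms obeying a system of bounds, and to positive currents with given local mass bounds.

We normalize $dd^c$ and $\Ric$ so that curvature forms represent Chern classes.
\end{subsct}

Let $\mathcal P$ be the set of invariant closed positive $(1,1)$-currents on $T$ of mass at most $1$ on $T(2)$. By invariance, their masses on every compact set are computably bounded. Fix a smooth nonincreasing function $\chi_0$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put
$$
\nu(S,t,r):=r^{2-2p}\int\chi_0(|z-t|/r)\,S\wedge(dd^c|z|^2)^{p-1}.
$$

\begin{lema}\label{lelong}
Given $\varepsilon>0$ and $a<4$, there is a search which, if it halts, returns $r>0$ such that $\nu(S,t,r)<\varepsilon$ for all $S\in\mathcal P$ and $t\in\overline{T(a)}$. It halts if $Z$ is minimal.
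\end{lema}

\begin{proof}
For each small rational $r$, apply the principle in \ref{comp} to the set of pairs $(S,t)$ with $\nu\ge\varepsilon$. Assume $Z$ is minimal. By Siu's theorem, the set where the Lelong number of $S\in\mathcal P$ is at least a given positive number is analytic. It is proper and invariant, hence empty. So the continuous functions $\nu(\cdot,\cdot,r)$ decrease to $0$ with $r$, and they do so uniformly by Dini's theorem.
\end{proof}

\begin{subsct}\label{setup}\normalfont (\textit{The twisted K\"ahler--Einstein equation})
The pullbacks of the tangent bundle of $T$ glue to a vector bundle $N$ on $Z$. Patch the Euclidean metrics by a smooth partition of unity on $X$, obtaining a Hermitian metric $h$ on $N$. Its curvature is bounded in terms of a K\"ahler form $\w_X$ on $X$. Let $\rho$ be its first Chern form.

Let $Y$ run through the irreducible components of the $Y_i\cap Z$, and let $\wt Y\to Y$ be a resolution. Each $Y$ has dimension $p$, and the charts are open and locally finite on it. Let $Y^0$ be the dense Zariski open set where $Y$ is smooth and the charts are \'etale. The metric $h$ induces a smooth semipositive volume form $\mu$ on $\wt Y$, positive on $Y^0$.

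Let $\beta$ be a rational combination of $\alpha$ and $c_1(N)$. Assume that on each $Y$ it is the class of a given smooth metric, with curvature $\theta$ satisfying $C^{-1}\w_X\le\theta\le C\w_X$. For instance, take $\beta=\alpha$ and Fubini--Study metrics. Choose an integer $\lambda>0$ such that $\lambda\theta+\rho\ge\theta$ on each $Y$.

Now suppose $\F$ is integrable. Then $B_Z:=T/\Gamma$ is a compact orbifold, and each $Y$ is finite over it. So $\beta$ and $\lambda\beta+c_1(N)$ come from ample classes on $B_Z$. Let $\eta$ be an orbifold K\"ahler form in the second class. By the Aubin--Yau theorem for orbifolds \cite{Fa}, there is an orbifold K\"ahler form $\w$ in the class $\beta$ such that
\begin{equation}\label{tke}
\Ric(\w)=-\lambda\w+\eta.
\end{equation}
On $\wt Y$ write $\w=\theta+dd^cu$ and $\eta=\lambda\theta+\rho+dd^c\psi$, with $\sup\psi=0$. The ratio $\w^p/\mu$ is smooth and positive, and $dd^c\log(\w^p/\mu)=\rho-\Ric(\w)$. Thus, adding a constant to $u$, we have
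\begin{equation}\label{ma}
(\theta+dd^cu)^p=e^{\lambda u-\psi}\mu.
\end{equation}
\end{subsct}

\begin{lema}\label{est}
After one search as in Lemma~\ref{lelong}, one can compute $C$ such that, if $\F$ is integrable, then for every $\eta$ and on every $Y$,
$$
\osc(u)\le C\quad\text{and}\quad h\le C\w.
$$
Given also a bound for $\osc(\psi)$, one can compute $C$ such that $\w\le Ch$.
\end{lema}

\begin{proof}
We first show that
\begin{equation}\label{L2}
\int_{\wt Y}e^{-2\psi}\mu\le C.
\end{equation}
There is an explicit $\varepsilon_p>0$ such that every closed positive $(1,1)$-current of mass at most $\varepsilon_p$ on the unit ball of $\C^p$ has, on the ball of radius $1/4$, a potential $v$ with $\int(|v|+e^{-2v})\le C$. Indeed, the Poincar\'e lemma gives a potential that is small in $L^1$, and \cite{Ho}, Thm.~4.4.5 applies to it.

The sections of the charts lie in the slices. So the mass of $\eta$ on $T(2)$ is bounded by intersection numbers on the $Y$. Choose compact sets $K_i\subset U_i$ whose interiors cover $Z$. By Lemma~\ref{lelong} and rescaling, we can cover the $\vp_i(K_i)$ by balls, independent of $\eta$, on which $\eta$ has potentials $v$ with $\int(|v|+e^{-2v})\le C$.

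Over such a ball, consider $\psi-v\circ\vp_i$ on $\wt Y$. It is bounded in $L^1(\mu)$ on compact sets. Indeed, $\psi$ is quasi-plurisubharmonic with supremum $0$, and $\vp_i|_Y$ has bounded degree on compact sets. It also differs from a pluriharmonic function by a local potential of the given form $\lambda\theta+\rho$. So it is bounded on compact sets: use the mean value inequality away from the zeros of $\mu$, and the maximum principle near them. Now \eqref{L2} follows from the bound for $\int e^{-2v}$.

Since $\psi\le0$, Equation \eqref{ma} gives $\int e^{\lambda u}\mu\le\int\theta^p$. As $\int(u-\sup u)\mu\ge-C$, Jensen's inequality yields $\sup u\le C$. So the density in \eqref{ma} is bounded in $L^2(\mu)$. We apply Ko\l odziej's estimate, in the explicit form of \cite{DGG}, Thm.~A. For $\theta$ semipositive and big, it bounds $\osc(u)$ in terms of the total masses, the $L^2$-norm of the density, and constants $\delta,M>0$ such that $\int e^{-\delta(w-\sup w)}\mu\le M$ for every $\theta$-plurisubharmonic $w$. Such $\delta$ and $M$ are obtained by applying \cite{Ho}, Thm.~4.4.5 on a finite covering of $\wt Y$. Hence $\osc(u)\le C$.

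Next, $\tr_\w h$ is a smooth positive function on $\wt Y$. On $Y^0$ it is the squared norm of the holomorphic section of $\Omega^1\otimes N$ given by the differentials of the charts. Since $\Ric(\w)\ge-\lambda\w$, the Chern--Lu inequality gives
$$
\Delta_\w\log\tr_\w h\ge-\lambda-C_1\tr_\w\theta
$$
for a computable $C_1$. Let $b$ be a $\theta$-plurisubharmonic function on $Y$, smooth on $Y^0$ and tending to $-\infty$ along its complement. For $0<\varepsilon<1$ put
$$
Q:=\log\tr_\w h-(C_1+2)u+\varepsilon b.
$$
Then $\Delta_\w Q\ge\tr_\w\theta-C$. The maximum of $Q$ is attained in $Y^0$, and there $\tr_\w h\le C\,\tr_\w\theta\le C$. Using the bound for $\osc(u)$ and letting $\varepsilon\to0$, we get $\tr_\w h\le C$ everywhere.

Finally, if $\osc(\psi)$ is bounded, then \eqref{ma} gives $\w^p\le C\mu$. Together with $h\le C\w$, this gives $\w\le Ch$.
\end{proof}

\begin{lema}\label{ext}
Assume $T$ has an invariant Hermitian metric, with given upper and lower bounds on compact sets. Given $a<4$, one can compute $r>0$ such that each germ in $\Gamma$ with source and target in $T(a)$ extends to an element of $\Gamma$ on the ball of radius $r$ around its source.
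\end{lema}

\begin{proof}
Choose compact sets $K_i\subset U_i$ containing the sections over $T(a)$, with interiors covering $Z$. The germ is the holonomy along a path joining two points of the sections. So it is a product of transitions at points of the $K_i\cap K_j$. By compactness, these transitions are defined on metric balls of a fixed radius. As they are isometries, so is their product.
\end{proof}

\begin{teo}\label{metric}
There is a procedure which, given a stratum $Z$ with $p>0$, either runs forever or returns a system of bounds. It halts if $Z$ is minimal. If it halts and $\F$ is integrable, then $T$ has an invariant K\"ahler form that obeys the bounds and has class $\alpha$ on the resolutions of the components of $Z$.
\end{teo}

\begin{proof}
Choose $\theta$ and $\lambda$ for the class $\alpha$, as in \ref{setup}. Apply Lemma~\ref{est} first to the class $\lambda\alpha+c_1(N)$, represented by $\lambda\theta+\rho$, with any twisting form. We get a K\"ahler form in this class whose potentials have bounded oscillation. Use it as $\eta$ in \eqref{tke} for the class $\alpha$. The solution $\w$ satisfies $C^{-1}h\le\w\le Ch$ on each $Y$, and has bounded potentials.

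It remains to smooth $\w$ with control. We do it by an invariant form of Richberg's regularization. On $T(7/2)$ we have $\w=dd^cw\ge c\,dd^c|t|^2$ for a computable $c>0$, where $w$ and its Laplacian are bounded. So $w$ is Lipschitz on smaller balls, with computable constant. Choose a convolution $w'$ of $w$ such that $|w'-w|\le c/2$ near $\overline{T(3)}$, and put
$$
v:=w'-w-(c/2)|t|^2.
$$
Then $\w+dd^cv\ge C^{-1}\w$, and every value of $v$ on $T(3)-T(2)$ is smaller than every value on $T(1)$. Let $\chi\le1$ be the square of a smooth function, equal to $1$ on $T(2)$ and supported in $T(3)$. For $m>0$ define
$$
S(t):=\sum_\gamma\chi(\gamma t)\,e^{mv(\gamma t)},
$$
the sum running over the finitely many germs $\gamma\in\Gamma$ with source $t$ and target in $T(3)$. The function $S$ is smooth, positive and invariant.

Cover $\overline{T(3)}$ by $M$ balls, each sent into $T(1)$ by an element of $\Gamma$. The number of terms of $S(t)$ is then at most $M$ times the number of those with $\gamma t\in T(1)$. Therefore
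\begin{equation}\label{count}
\sum_\gamma e^{mv(\gamma t)}\le(M+1)S(t).
\end{equation}
Put $\w':=\w+m^{-1}dd^c\log S$. We have $\chi\,dd^c\log\chi\ge-C\w$ and, by Cauchy--Schwarz,
$$
dd^c\log\sum e_k\ge\frac{\sum e_k\,dd^c\log e_k}{\sum e_k}
$$
for nonnegative functions $e_k$. So \eqref{count} gives $\w'\ge(C^{-1}-C/m)\w$. Fix $m$ making this coefficient positive.

By Lemma~\ref{ext}, on a ball of computable radius around any point of $T(2)$, all the $\gamma$ that occur are holomorphic and bounded. The functions $w-w\circ\gamma$ are pluriharmonic and bounded. So all their derivatives are bounded. Now
$$
Se^{mw}=\sum_\gamma(\chi\circ\gamma)\exp m\bigl(w'\circ\gamma-(c/2)|\gamma|^2+w-w\circ\gamma\bigr).
$$
By \eqref{count}, each derivative of this function is bounded by a computable multiple of the function itself. This bounds the derivatives of $\w'=m^{-1}dd^c\log(Se^{mw})$ on $T(2)$, and by invariance on each $T(a)$.
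\end{proof}

\section{Commutators}

Keep the stratum $Z$. For a germ $\gamma\in\Gamma$ with source $0\in T_1$ and target in $T_1$, put $j(\gamma):=(\gamma(0),\gamma'(0)-I)$, and let $|\gamma|$ be the Euclidean norm of $j(\gamma)$. The proof below is Gromov's short basis argument; cf.~\cite{BK}.

\begin{prop}\label{zass}
From a system of bounds one can compute $\varepsilon>0$ and $k$ with the following property. If $\F$ is integrable and $T$ has an invariant K\"ahler form obeying the bounds, then
$$
[\dots[[c_0,c_1],c_2],\dots,c_k]=1
$$
for all $c_i\in\Gamma$ with $|c_i|\le\varepsilon$.
\end{prop}

\begin{proof}
By Lemma~\ref{ext}, germs of small norm extend to a fixed ball, so a few of them can be composed. Being isometries, they satisfy $\gamma=\exp_{\gamma(0)}\circ\,\gamma'(0)\circ\exp_0^{-1}$. Thus $|\gamma(z)-z|\le C|\gamma|$ on a fixed ball, and Cauchy's estimates give
$$
|[a,b]|\le C|a||b|,\qquad \|j(a^{-1}b)-j(b)+j(a)\|\le C|a|(|a|+|b|).
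$$
Let $G$ be the set of germs of norm at most $\varepsilon$. Choose $\varepsilon$ so small that, on $G$, both right-hand sides are at most $|a|/10$, and products of up to three commutators lie in $G$. Since $\F$ is integrable, $G$ is finite.

Put $G_0:=\{1\}$. As long as $G_{i-1}\neq G$, choose $a_i\in G-G_{i-1}$ of least norm. Let $G_i$ be the smallest subset of $G$ containing $G_{i-1}$ and $a_i$ and closed under those products of two elements that lie in $G$. For $i<l$ we have $|a_i^{-1}a_l|\ge|a_l|$, as otherwise $a_l=a_i(a_i^{-1}a_l)\in G_{l-1}$. So
$$
\|j(a_l)-j(a_i)\|\ge|a_l|-|a_i|/10.
$$
Since $|a_l|\ge|a_i|$, the cosine of the angle between $j(a_i)$ and $j(a_l)$ is at most $3/5$. Hence the number of the $a_i$ is bounded by an explicit $k$ depending only on $p$.

It is now enough to show that $[x,c]\in G_{i-1}$ for all $x\in G_i$ and $c\in G$. If $x=a_l$, this holds because $|[a_l,c]|<|a_l|$. If it holds for $x$ and $y$, and every $c$, then it holds for $xy$, because
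$$
[xy,c]=[x,[y,c]]\,[y,c]\,[x,c].
$$
\end{proof}

\section{Nilpotent holonomy}

\begin{subsct}\normalfont (\textit{The structural sheaf})
In this section integrability is not assumed. Let $Z$ be as in \ref{atlas}, and $\w$ an invariant K\"ahler form on $T$. By the proof of Lemma~\ref{ext}, $\Gamma$ is a complete pseudogroup of isometries. Let $\overline\Gamma$ be its closure in the $C^1$ topology.

By Salem's form of Molino's theory \cite{Sa}, \cite{Mo}, there is a local system $\g$ on $T$ of Lie algebras of Killing fields such that the elements of $\overline\Gamma$ near the identity are the exponentials of the small sections of $\g$. The stabilizers of $\overline\Gamma$ are compact. Its orbits are closed submanifolds whose tangent spaces are spanned by $\g$. The pseudogroup acts on $\g$, which thus defines a local system on $Z$. Here the flows of $\g$ are holomorphic. We call $\g$ \emph{free} if its nonzero sections vanish nowhere.
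\end{subsct}

\begin{lema}\label{free}
If $Z$ is a minimal stratum and $\g$ is nilpotent, then $\g$ is free.
\end{lema}

\begin{proof}
Let $\mathfrak k\subseteq\g_t$ consist of the fields vanishing at $t$. It is the Lie algebra of a compact group, so it acts semisimply on the nilpotent algebra $\g_t$. Hence it is central. Let $\Sigma$ be the exponential of a small ball in the normal space to the orbit at $t$. Then $\mathfrak k$ is tangent to $\Sigma$, and a complement of $\mathfrak k$ is transverse to it. So a field vanishing at a point of $\Sigma$ lies in $\mathfrak k$. By centrality, the same holds at every point near $t$.

The action of the torus $\exp\mathfrak k$ is holomorphically linearizable. So the set of points where some nonzero field vanishes is, near $t$, a finite union of proper complex submanifolds. This set is invariant, hence empty.
\end{proof}

\begin{lema}\label{fg}
Assume $\g$ is free. Let $t\in T$ and $\mathfrak a:=\g_t/[\g_t,\g_t]$. The logarithms of the elements of $\Gamma$ in any small neighborhood of the identity at $t$ generate a dense, finitely generated subgroup $\Lambda\subseteq\mathfrak a$.
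\end{lema}

\begin{proof}
Density is clear. Let $O$ be the orbit of $t$ under $\overline\Gamma$, and $M\subseteq Z$ its preimage. Then $M$ is a compact real analytic set, so its fundamental group is finitely generated. The $1$-form on $O$ sending each field of $\g$ to its class in $\g/[\g,\g]$ is closed and equivariant. Its primitives define a homomorphism $\pi_1(M)\to\mathrm{Aff}(\mathfrak a)$.

Motions within $O$ are realized by $\exp\g$, which acts trivially on $\g/[\g,\g]$. So the linear parts are induced by the stabilizer of $t$ in $\overline\Gamma$, which is finite. Hence the translations in the image form a finitely generated group. It contains $\Lambda$. Indeed, $\sigma\in\Gamma$ near the identity defines a loop $\ell_\sigma$, which follows a leaf from $t$ to $\sigma(t)$ with holonomy $\sigma$ and returns along the flow of $\log\sigma$. This loop acts as the translation by $\pm\log\sigma$.
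\end{proof}

\begin{teo}\label{hodge}
Let $Z$ be a normal projective variety with an atlas and an invariant K\"ahler form $\w$, whose class on a resolution $\wt Z$ is rational. If $\g$ is nilpotent and free, then $\g=0$.
\end{teo}

\begin{proof}
Fix a K\"ahler form $\w_0$ on $\wt Z$. Call a complex local system $V$ on $\wt Z$ \emph{admissible} if it is semisimple, is constant over each $U_i$, and has trivial monodromy along the loops $\ell_\sigma$. (These loops can be taken in $\wt Z$, where the charts still have connected fibers.) Call a $V$-valued form \emph{basic} if it is a pullback from $T_i$ over each $U_i$.

By Corlette \cite{Co}, $V$ has a harmonic metric. Let $\kappa$ be a harmonic $V$-valued $1$-form. Apply the complex structure of $\wt Z$ to $\kappa$, and then the antilinear isomorphism $V\to V^*$ given by the metric, obtaining a $V^*$-valued form $\kappa^\dagger$. By the K\"ahler identities for harmonic bundles, \cite{Sm}, \S2, the form $\kappa^\dagger$ is closed. With the right choice of sign, the $(1,1)$-part of the scalar form $\kappa\wedge\kappa^\dagger$ is semipositive, and vanishes on a complex line only if $\kappa$ does.

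\emph{Step 1: If $[\kappa]\cdot[\w]^p=0$, then $\kappa$ and $\kappa^\dagger$ are basic.} Indeed,
$$
\int_{\wt Z}\kappa\wedge\kappa^\dagger\wedge\w^p\wedge\w_0^{s-1}=0,
$$
so both forms vanish on the fibers of the charts. Being closed, they agree with the pullbacks of their restrictions to the sections along the smooth fibers, which are connected. By density, they agree everywhere.

\emph{Step 2: If $\kappa$ is any closed basic $1$-form with values in an admissible $V$, then $\kappa(\xi)=0$ for all $\xi$ in $\g$.} On $T$, the form $\kappa$ is preserved by the elements of $\Gamma$ near the identity, and so by the flows of $\g$. As it is closed, $\kappa(\xi)$ is locally constant and vanishes on brackets. We get a real linear map $c\:\mathfrak a\to V_t$. Up to sign, $c(\log\sigma)$ is the period of $[\kappa]$ along $\ell_\sigma$.

Let $\tau$ be a field automorphism of $\C$. Then $V^\tau$ is admissible. The class $[\w]^p$ is rational and annihilates $[\kappa]$, so it annihilates $[\kappa]^\tau\in H^1(\wt Z,V^\tau)$. By Step 1, $[\kappa]^\tau$ has a closed basic representative. Comparing periods, we see that $\tau\circ c|_\Lambda$ also extends to a real linear map on $\mathfrak a$.

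By Lemma~\ref{fg}, a coordinate of $c|_\Lambda$ can be written as $\sum_{l=1}^m n_lz_l$, with homomorphisms $n_l\:\Lambda\to\mathbb Z$ and numbers $z_l\in\C$ independent over $\Q$. As $\tau$ varies, the vectors $(\tau z_1,\dots,\tau z_m)$ span $\C^m$. So each $n_l$ extends to a real linear map on $\mathfrak a$. It takes integer values on a dense subgroup, and so it is zero. Thus $c=0$.

\emph{Step 3.} The rest is a variant of Frankel's argument \cite{Fr} for circle actions. Suppose $\g\neq0$. Let $\mathfrak s$ be a simple real local subsystem of the center of $\g$ on $\wt Z$. Then $\mathfrak s_\C$ and its dual are admissible. Let $(\xi_l)$ be a local basis of $\mathfrak s$. The contractions $\iota_{\xi_l}\w$ are the components of a closed basic $\mathfrak s^*$-valued form $\vartheta$. Let $\kappa$ be the harmonic representative of its class.

By Steps 1 and 2, the components $\kappa^\dagger_l$ of $\kappa^\dagger$ are basic and vanish on $\g$. So
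$$
\vartheta\wedge\kappa^\dagger\wedge\w^{p-1}=\pm\frac1p\sum_l\kappa_l^\dagger(\xi_l)\,\w^p=0,
$$
whence $\int\kappa\wedge\kappa^\dagger\wedge\w^{p-1}\wedge\w_0^s=0$. Since $\kappa$ is basic, it follows that $\kappa=0$. Thus $\vartheta=d\Phi$ for a section $\Phi$ of $\mathfrak s^*$, which is necessarily basic.

As $\g$ is free, orthogonal projection defines a basic $\mathfrak s$-valued $1$-form $e$ such that $e(\xi)=\xi$ on $\mathfrak s$. The form $\langle\Phi,e\rangle$ on $T$ is invariant, so it is preserved by the flows of $\mathfrak s$. By Cartan's formula, $\w':=\w+d\langle\Phi,e\rangle$ satisfies $\iota_\xi\w'=0$ for $\xi$ in $\mathfrak s$. So $(\w')^p=0$. But
$$
\int_{\wt Z}(\w')^p\wedge\w_0^s=\int_{\wt Z}\w^p\wedge\w_0^s>0,
$$
a contradiction.
\end{proof}

\begin{subsct}\label{ponc}\normalfont (\textit{Poncelet data})
On a nonnormal stratum, a leaf may be an infinite chain of algebraic components. Let $Z_1,\dots,Z_m$ be the normalizations of the components of a stratum $Z$. By Lemma~\ref{conn}, they inherit atlases. Suppose that their leaves are the fibers of morphisms $f_j\:Z_j\to B_j$, as in Proposition~\ref{fib}. Let $R_k\subseteq B_1\times B_1$ be the closed set of pairs of fibers joined by a chain of at most $k$ fibers of the $f_j$, consecutive ones meeting in $X$. Its projections are finite, since a leaf of $Z$ has countably many components.

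A \emph{Poncelet datum} consists of the $f_j$, a finite surjective map $\pi\:W\to B_1$ from an irreducible variety, and an automorphism $g$ of $W$ of infinite order such that $(\pi,\pi g)(W)\subseteq R_k$ for some $k$.

If there is a Poncelet datum, then $\F$ is not integrable. Otherwise, its fibration $X\to B$ would induce a finite map $W\to B$ preserved by $g$.
\end{subsct}

\begin{teo}\label{poncelet}
Let $Z$ be a minimal stratum over $\Qb$ with $p>0$. Assume that $T$ has an invariant K\"ahler form with rational class on the resolutions of the components of $Z$, and that $\g$ is nilpotent. Then $Z$ has a Poncelet datum over $\Qb$.
\end{teo}

\begin{proof}
By Lemma~\ref{free}, $\g$ is free. The structural sheaf of $Z_j$ is locally a subalgebra of $\g$, so it is zero by Theorem~\ref{hodge}. Thus the orbits for $Z_j$ are closed and discrete, and its leaves are compact. Since the Chow variety has countably many components, Proposition~\ref{fib} gives the $f_j$.

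On the other hand $\g\ne0$, for otherwise an orbit of $\Gamma$ would be a proper invariant analytic subset. Let $\mathfrak c$ be the last nonzero term of the lower central series of $\g$. Take finitely many elements of $\Gamma$ near the identity whose logarithms generate $\Lambda$, at a point of a chart of $Z_1$. Their iterated commutators of the appropriate length give $\sigma_1,\dots,\sigma_r\in\Gamma$ whose logarithms generate a dense subgroup of $\mathfrak c$.

Let $P\:\wt B\to B_1$ be the orbifold universal covering, with deck group $\Pi$. On $\wt B$, the local system $\mathfrak c$ is an abelian algebra of complete Killing fields. So $G:=\exp\mathfrak c$ acts on $\wt B$, is normalized by $\Pi$, and contains the extensions of the $\sigma_i$. These generate a dense subgroup of $G$, whose orbits are not discrete. Hence one of them, say $\sigma$, has no positive power in $\Pi$.

Since $\sigma$ extends an element of $\Gamma$, the pair $(P(w),P(\sigma w))$ lies in $\bigcup R_k$ for $w$ in an open set. By Baire's theorem and analytic continuation, it lies in a fixed $R_k$ for all $w$. So there are only finitely many maps $P\sigma\gamma$ with $\gamma\in\Pi$. In other words, $\Pi':=\Pi\cap\sigma^{-1}\Pi\sigma$ has finite index in $\Pi$.

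For $\gamma\in\Pi'$, the commutator $\delta:=\sigma\gamma\sigma^{-1}\gamma^{-1}$ lies in $G\cap\Pi\subseteq\Pi'$, and $\sigma^{\pm1}\gamma\sigma^{\mp1}=\delta^{\pm1}\gamma$. So $\sigma$ normalizes $\Pi'$. It induces an automorphism $g$ of infinite order of $W:=\wt B/\Pi'$, and we have a Poncelet datum.

The $f_j$ are unique, so they are defined over $\Qb$. So is the finite orbifold covering $W$. So is $g$, as there are only finitely many automorphisms with $(\pi,\pi g)(W)\subseteq R_k$.
\end{proof}

\section{The algorithm}

\begin{lema}\label{leaf}
Given a compact leaf $L$ of $\F$ over $\Qb$, one can decide whether $\F$ is integrable.
\end{lema}

\begin{proof}
The differentials of the charts make $\N|_L$ a flat bundle, whose monodromy group $G$ is the linear holonomy of $L$. Let $E\subseteq L$ be a general complete intersection curve. Since $L$ is a local complete intersection, $\pi_1(E)\to\pi_1(L)$ is surjective by the Lefschetz theorem \cite{GM}.

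On the normalization of each component of $E$, the flat sections are the solutions of a linear differential equation over $\Qb$, given by the Bott connection. Singer's algorithm \cite{Si} decides whether they are all algebraic, and if so finds them. If they are not, then $G$ is infinite. If they are, evaluating them over the singular points of $E$ gives generators of $G$ with algebraic entries. We can then decide whether $G$ is finite, and compute its order; see \cite{BBR}.

Finite groups of germs are linearizable. So, by Proposition~\ref{fib}, $\F$ is integrable if and only if $G$ is finite and $X$ is generically covered by $s$-dimensional subvarieties of degree $|G|\deg L$ tangent to $\F$. The latter is decided by elimination.
\end{proof}

\begin{lema}\label{order}
One can decide whether an automorphism $g$ of an irreducible projective variety over $\Qb$ has finite order.
\end{lema}

\begin{proof}
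Spread out the variety and $g$ over a ring of $S$-integers. Choose an unramified prime over some $\ell\ge3$ at which the reduction has a smooth point over a finite field, and lift this point. A computable power of $g$ fixes the lift modulo $\ell^2$, with differential equal to the identity modulo $\ell$. On the residue polydisk, rescaled by $\ell$, this power is congruent to the identity modulo $\ell$. By \cite{Pn}, its iterates depend $\ell$-adic analytically on the exponent. So it is either the identity or of infinite order.
\end{proof}

\begin{teo}\label{main}
There is an algorithm whose input is a projective manifold $X$ over $\Qb$, divisors generating $\NS(X)_\Q$, and a foliation $\F$ of reduced type on $X$ over $\Qb$, of any rank and codimension, with a computable atlas. It decides whether $\F$ is algebraically integrable, and if so returns a complete system of rational first integrals.
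\end{teo}

\begin{proof}
Enumerate the $q$-tuples of rational functions over $\Qb$, and answer ``yes'' on finding $q$ independent first integrals. If such a tuple exists over $\C$, then one exists over $\Qb$.

In parallel, compute $\alpha$ as in \ref{comp}, answering ``no'' if one of the checks there fails. Then enumerate the strata $Z$ over $\Qb$, using Lemma~\ref{strata}. If one has $p=0$, conclude by Lemma~\ref{leaf}. For each of the others, run the procedure of Theorem~\ref{metric}. If it returns a system of bounds, let $\mathcal K$ be the set of invariant K\"ahler forms on $T$ that obey the bounds and have class $\alpha$ on the resolutions of the components of $Z$. Then run the following three searches, and answer ``no'' if one succeeds.
\begin{enumerate}
\item Try to show that $\mathcal K$ is empty, by the principle in \ref{comp}. Closedness, invariance under the transitions, and the values of finitely many periods are computable closed conditions.
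\item Look for $c_0,\dots,c_k\in\Gamma$ of norm less than $\varepsilon$ whose iterated commutator has nonzero norm, where $\varepsilon$ and $k$ are as in Proposition~\ref{zass}. Compute with truncated Taylor series, using the error bounds that Lemma~\ref{ext} and Cauchy's estimates give when $\mathcal K\neq\emptyset$.
\item Look for a Poncelet datum over $\Qb$, using Lemma~\ref{order}.
\end{enumerate}

Assume $\F$ is integrable. Then (1) fails by Theorem~\ref{metric}. So the error bounds in (2) are valid, and (2) fails by Proposition~\ref{zass}. Also (3) fails, by \ref{ponc}. Hence the algorithm answers ``yes.''

Assume $\F$ is not integrable, and that the checks on $\alpha$ are passed. By Lemma~\ref{strata}, the enumeration reaches a minimal stratum $Z$. If $p=0$, we are done. Otherwise, the procedure of Theorem~\ref{metric} halts. If $\mathcal K=\emptyset$, then (1) succeeds. Suppose $\mathcal K\neq\emptyset$ and (2) never succeeds. Then the $k$-fold commutators of elements near the identity are trivial in $\Gamma$, hence in $\overline\Gamma$. So $\g$ is nilpotent, and (3) succeeds by Theorem~\ref{poncelet}. In every case the algorithm answers ``no.''
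\end{proof}

\begin{cor}\label{regular}
One can decide whether a nonsingular foliation over $\Qb$, of any rank, on a projective manifold $X$ has compact leaves, given only its equations and generators of $\NS(X)_\Q$. If $h^{2,0}(X)=0$, then the generators need not be given, here or in Theorem~\ref{main}.
\end{cor}

\begin{proof}
For a nonsingular foliation, Cauchy's method of majorants produces a computable atlas of flow boxes. By Proposition~\ref{fib}, the leaves are compact if and only if the foliation is integrable. If $h^{2,0}(X)=0$, enumerate divisors until their classes span $H^1(\Omega^1_X)$.
\end{proof}

\end{document}
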